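\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=3.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{A Short Proof of the Oracle Inequalities for the Panel Lasso}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper revisits the finite sample bounds of Kock (2013) on the estimation error of the Lasso in fixed effects panel data models with many regressors. We give a short, self-contained proof of the deterministic oracle inequality and of both its probabilistic versions, one for heavy-tailed and one for sub-gaussian data. The deterministic inequality is read off from the first order conditions. The two probabilistic versions follow from a single moment bound by choosing the order of the moment. No assumption is added, and the constants in all the error bounds become smaller.
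\end{abstract}

\maketitle

\section{Introduction}

A panel with many candidate regressors contains two long vectors of unknowns: the slope coefficients and the individual effects. If both are sparse, it is natural to estimate them by the Lasso of \cite{tibshirani96}. \cite{kock13} studied this estimator in the model
\begin{align}
y_{i,t}=x_{i,t}'\beta^*+c_i^*+\epsilon_{i,t},\qquad i=1,\dots,N,\quad t=1,\dots,T,\label{model}
\end{align}
where $x_{i,t}\in\mathbb{R}^p$ and $p$ may exceed $NT$. His main result is a pair of oracle inequalities, one for $\beta^*$ and one for $c^*$. They are established on a good event (his Theorem 1), whose probability is then bounded under a moment condition (Theorem 2) and under sub-gaussian tails (Theorem 3).

The original proof uses seven lemmas. It separates the two errors by solving a quadratic inequality in two variables. It then treats heavy tails by Rosenthal's inequality, and light tails by Orlicz norms and the large deviation inequality of \cite{lesignev01}. The extension to dynamic panels by \cite{kockt15} also relies on quadratic equations in two variables and on martingale concentration. We prove all three theorems of \cite{kock13} without these tools. Specifically, we
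\begin{enumerate}
\item obtain both deterministic inequalities from one linear inequality for the norm of the rescaled error. The constants $8$ and $4$ are both replaced by $3$.
\item control the noise and the Gram matrix, under either tail assumption, by one elementary inequality for $q$th moments, which we also prove. Heavy tails correspond to a fixed $q$. Sub-gaussian tails correspond to an optimized $q$, which reproduces the exponent $1/3$ previously taken from \cite{lesignev01}.
\end{enumerate}

The ingredients are known. Our contribution is to show that they suffice and to assemble them into one argument. The closest antecedent of the first step is Theorem 1 of \cite{nguyent13}, a joint bound for a Lasso with two penalty levels in which an identity matrix takes the place of the dummies. Error bounds in terms of the Euclidean norm of the active penalty weights appear in \cite{hunt19}, under a different eigenvalue condition. Working from the first order conditions is standard; see Lemma 1 of \cite{huangz12}. The moment inequality and its proof are those of \cite{rio09}; see also \cite{pinelis94}. Deriving tail bounds by optimizing over $q$ is classical \citep{vershynin11}, and \cite{wuw16} use such moment methods for regressions with dependent errors. Like \cite{kock13}, we pass from the population to the sample restricted eigenvalue by the perturbation argument of \cite{vdgb09}.

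Section \ref{setup} describes the estimator and the eigenvalue condition, Section \ref{results} states the theorems, and Section \ref{concl} concludes. The appendix contains the complete proofs.

\section{Setup and notation}\label{setup}

We write $\norm{\cdot}$ for the Euclidean norm, $\norm{\cdot}_{\ell_1}$ and $\norm{\cdot}_{\ell_\infty}$ for the $\ell_1$- and $\ell_\infty$-norms, and $\norm{U}_{L_q}=(E|U|^q)^{1/q}$. Throughout, $p,N\geq 2$. Stacking the observations individual by individual turns (\ref{model}) into
\[
y=Z\gamma^*+\epsilon,\qquad Z=(X,D),\qquad \gamma^*=({\beta^*}',{c^*}')'.
\]
Here $X$ is the $NT\times p$ matrix of covariates and $D$ is the $NT\times N$ matrix of individual dummies. The blocks of $X$ and $\epsilon$ belonging to individual $i$ are $X_i$ and $\epsilon_i$.

Suppose that $\beta^*$ has at most $s_1$ and $c^*$ at most $s_2$ non-zero entries, where $s=s_1+s_2\geq1$. Call $R\subseteq\{1,\dots,p+N\}$ \emph{admissible} if it has at most $s_1$ elements in $\{1,\dots,p\}$ and at most $s_2$ elements in $\{p+1,\dots,p+N\}$. The support $J$ of $\gamma^*$ is admissible.

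\subsection{The panel Lasso}
Given penalty levels $\lambda,\mu>0$, which may depend on $N$ and $T$, let $\hat\gamma=(\hat\beta',\hat c')'$ be any minimizer of
\[
\norm{y-Z\gamma}^2+2\lambda\norm{\beta}_{\ell_1}+2\mu\norm{c}_{\ell_1}.
\]
Put $S=\mathrm{diag}(\sqrt{NT}I_p,\sqrt{T}I_N)$ and $W=ZS^{-1}$, and let $W_j$ be the $j$th column of $W$. Then $\hat\theta=S\hat\gamma$ minimizes
\begin{align}
\norm{y-W\theta}^2+2\sum_{j=1}^{p+N}w_j|\theta_j|,\qquad
w_j=\begin{cases}\lambda/\sqrt{NT},& j\leq p,\\ \mu/\sqrt{T},& j>p.\end{cases}\label{obj}
\end{align}
Write $|\delta|_R=\sum_{j\in R}w_j|\delta_j|$. For admissible $R$, the Cauchy--Schwarz inequality gives
\begin{align}
|\delta|_R\leq\omega\norm{\delta},\qquad\text{where }\ \omega=\Bigl(\frac{s_1\lambda^2}{NT}+\frac{s_2\mu^2}{T}\Bigr)^{1/2}.\label{CS}
\end{align}

\subsection{The panel restricted eigenvalue condition}
Let
\[
\Psi=W'W,\qquad \Gamma=\mathrm{diag}\bigl(E(X'X)/(NT),\,I_N\bigr),
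\]
and let $\cK$ be the set of $\delta\neq0$ such that $|\delta|_{R^c}\leq3|\delta|_R$ for some admissible $R$. Kock's version of the restricted eigenvalues of \cite{bickelrt09} is
\[
\kappa_\Psi^2=\min_{\delta\in\cK}\frac{\delta'\Psi\delta}{\norm{\delta}^2},\qquad
\kappa^2=\min_{\delta\in\cK}\frac{\delta'\Gamma\delta}{\norm{\delta}^2}.
\]

\section{Results for the Lasso}\label{results}

The theorems below carry the same numbers as their counterparts in \cite{kock13} and concern the same two events,
\[
\cA=\bigl\{\norm{X'\epsilon}_{\ell_\infty}\leq\lambda/2,\ \norm{D'\epsilon}_{\ell_\infty}\leq\mu/2\bigr\},\qquad
\cB=\bigl\{\kappa_\Psi^2\geq\kappa^2/2\bigr\}.
\]
Equivalently, $\cA$ is the event that $|W_j'\epsilon|\leq w_j/2$ for all $j$.

\begin{theorem}\label{thm1}
Let $\lambda,\mu>0$ and $\kappa^2>0$. On $\cA\cap\cB$,
\begin{align}
\bigl(NT\norm{\hat\beta-\beta^*}^2+T\norm{\hat c-c^*}^2\bigr)^{1/2}\leq\frac{3\omega}{\kappa^2}.\label{joint}
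\end{align}
In particular,
\begin{align}
\norm{\hat\beta-\beta^*}\leq\frac{3\lambda\sqrt{s_1}}{\kappa^2NT}+\frac{3\mu\sqrt{s_2}}{\kappa^2\sqrt{N}T},\qquad
\norm{\hat c-c^*}\leq\frac{3\mu\sqrt{s_2}}{\kappa^2T}+\frac{3\lambda\sqrt{s_1}}{\kappa^2\sqrt{N}T}.\label{separate}
\end{align}
\end{theorem}

The original theorem is (\ref{separate}) with $8$ in the first and $4$ in the second term of each bound. Neither the events nor the bounds depend on $\gamma^*$, so all our results are uniform over parameters with the stated sparsity.

The probability of $\cA\cap\cB$ is bounded under the original assumptions: A1 together with either A2a or A2b.
\begin{itemize}
\item[A1] The pairs $(X_i,\epsilon_i)$, $i=1,\dots,N$, are i.i.d. For each $i$, $X_i$ is independent of $\epsilon_i$, and $E(\epsilon_{i,t}\mid\epsilon_{i,1},\dots,\epsilon_{i,t-1})=0$ for $t=1,\dots,T$.
\item[A2a] For some $r\geq2$, $E|x_{1,t,k}|^r\leq1$ and $E|\epsilon_{1,t}|^r<\infty$ for all $t$ and $k$.
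\item[A2b] For some $C,K>0$, both $P(|x_{1,t,k}|\geq u)$ and $P(|\epsilon_{1,t}|\geq u)$ are at most $\frac12Ke^{-Cu^2}$ for all $u>0$, $t$ and $k$.
\end{itemize}
Set
\[
\rho_q=1\vee\max_{t,k}\norm{x_{1,t,k}}_{L_q},\qquad \sigma_q=\max_t\norm{\epsilon_{1,t}}_{L_q}.
\]
As the penalties are positive, it is understood in the next theorem that $\sigma_r>0$.

\begin{theorem}\label{thm2}
Assume A1 and A2a. For $a>0$, take $\lambda=4ap^{1/r}\sqrt{NT}\sigma_r$ and $\mu=4aN^{1/r}\sqrt{T}\sigma_r$, and suppose that $\kappa^2>0$. Then
\begin{align}
P(\cA\cap\cB)\geq1-2\Bigl(\frac{C_r}{a}\Bigr)^r-D_r\frac{(p^2+Np)\,s^{r/2}\bigl(\frac pN\vee\frac Np\bigr)}{\kappa^rN^{r/4}}\label{prob2}
\end{align}
with $C_r=\sqrt r/2$ and $D_r=(32\sqrt{2r})^{r/2}$. On $\cA\cap\cB$,
\begin{align}
\norm{\hat\beta-\beta^*}\leq\frac{\xi}{\sqrt{NT}},\qquad\norm{\hat c-c^*}\leq\frac{\xi}{\sqrt T},\label{rates}
\end{align}
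where $\xi=12a\sigma_r\bigl(p^{1/r}\sqrt{s_1}+N^{1/r}\sqrt{s_2}\bigr)/\kappa^2$.
\end{theorem}

The original has $32$ in place of $12$.

\begin{theorem}\label{thm3}
Assume A1 and A2b. For $a>1$, take $\lambda=\sqrt{4NT\log(p)^3\log(a)^3}$ and $\mu=\sqrt{4T\log(N)^3\log(a)^3}$, and suppose that $\kappa^2>0$. Put
\[
\tau=\frac{\kappa^2}{s\bigl(\frac{\log p}{\log N}\vee\frac{\log N}{\log p}\bigr)^3}.
\]
Then, with $A=e^2$ and a constant $B>0$ depending only on $C$ and $K$,
\begin{align}
P(\cA\cap\cB)\geq1-Ap^{1-B\log a}-AN^{1-B\log a}-A(p^2+Np)e^{-B(\tau^2N)^{1/3}}.\label{prob3}
\end{align}
On $\cA\cap\cB$, the bounds (\ref{rates}) hold with
\[
\xi=6\log(a)^{3/2}\bigl[\log(p)^{3/2}\sqrt{s_1}+\log(N)^{3/2}\sqrt{s_2}\bigr]/\kappa^2.
\]
\end{theorem}

The original has $16$ in place of $6$, and it also requires $a\geq e$ and $N\tau^2\geq1$.\footnote{\cite{kock13} calls $A$ and $B$ absolute, treating $C$ and $K$ as fixed; the constants produced by his proof depend on them too. This cannot be avoided. Multiplying gaussian errors by a large number leaves $\lambda$, $\mu$ and $\kappa^2$ unchanged but makes $P(\cA)$ arbitrarily small.}

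\section{Conclusion}\label{concl}

The oracle inequalities for the panel Lasso follow from the first order conditions, one martingale moment inequality and a union bound. The different rates for $\beta^*$ and $c^*$ come entirely from the scaling matrix $S$. Tail assumptions enter only through the growth of $\rho_q$ and $\sigma_q$, so other tail conditions can be inserted directly into Lemma \ref{master} below. We have not revisited the lower bound or the adaptive Lasso results of \cite{kock13}.

\section{Appendix}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\delta=S(\hat\gamma-\gamma^*)$, so that the left side of (\ref{joint}) is $\norm{\delta}$. We may assume $\delta\neq0$. Since $y-W\hat\theta=\epsilon-W\delta$, the first order conditions for (\ref{obj}) read
\[
(\Psi\delta)_j=W_j'\epsilon-w_jv_j,\qquad\text{where } |v_j|\leq1\ \text{ and }\ v_j\hat\theta_j=|\hat\theta_j|.
\]
For $j\notin J$ we have $\delta_j=\hat\theta_j$, and hence $v_j\delta_j=|\delta_j|$. Multiply by $\delta_j$ and sum over $j$. On $\cA$ this gives
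\[
0\leq\delta'\Psi\delta\leq\tfrac32|\delta|_J-\tfrac12|\delta|_{J^c}.
\]
Thus $\delta\in\cK$, and on $\cB$ it follows from (\ref{CS}) that
\[
\tfrac12\kappa^2\norm{\delta}^2\leq\delta'\Psi\delta\leq\tfrac32\omega\norm{\delta}.
\]
This is (\ref{joint}). To get (\ref{separate}), drop one of the two terms on the left of (\ref{joint}) and use $\omega\leq w_1\sqrt{s_1}+w_{p+1}\sqrt{s_2}$.
\end{proof}

Apart from Markov's inequality, the only probabilistic tool we need is Theorem 2.1 of \cite{rio09}. We include its proof.

\begin{lemma}\label{rio}
If $q\geq2$ and $d_1,\dots,d_n\in L_q$ are martingale differences, then
\[
\Bigl\lVert\sum_{i=1}^nd_i\Bigr\rVert_{L_q}^2\leq(q-1)\sum_{i=1}^n\norm{d_i}_{L_q}^2.
\]
\end{lemma}

\begin{proof}
By induction it is enough to show that $\norm{U+V}_{L_q}^2\leq\norm{U}_{L_q}^2+(q-1)\norm{V}_{L_q}^2$ whenever $U,V\in L_q$ and $E(V\mid U)=0$. This is clear if $U=0$ almost surely. Otherwise let $h(u)=E|U+uV|^q$. This function is convex and, by dominated convergence, twice continuously differentiable. Since $h'(0)=qE(|U|^{q-2}UV)=0$, we have $h\geq h(0)>0$. By H\"older's inequality,
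\[
h''(u)=q(q-1)E\bigl(|U+uV|^{q-2}V^2\bigr)\leq q(q-1)h(u)^{1-2/q}\norm{V}_{L_q}^2.
\]
As $z\mapsto z^{2/q}$ is concave,
\[
(h^{2/q})''\leq\tfrac2q\,h^{2/q-1}h''\leq2(q-1)\norm{V}_{L_q}^2.
\]
Since also $(h^{2/q})'(0)=0$, Taylor's formula for $h^{2/q}$ on $[0,1]$ gives the claim.
\end{proof}

The next lemma serves for both tail assumptions. Define
\[
F(u)=\max_jP\bigl(|W_j'\epsilon|>u\bigr),\qquad G(u)=\max_{j,k}P\bigl(\sqrt N|\Psi_{j,k}-\Gamma_{j,k}|>u\bigr),
\]
and let $m=\max_jw_j/\min_jw_j$.

\begin{lemma}\label{master}
Assume A1 and $\kappa^2>0$. Then
\begin{align}
1-P(\cA\cap\cB)\leq pF\Bigl(\frac{w_1}2\Bigr)+NF\Bigl(\frac{w_{p+1}}2\Bigr)+(p^2+Np)\,G\Bigl(\frac{\kappa^2\sqrt N}{32sm^2}\Bigr),\label{union}
\end{align}
and for all $q\geq2$ and $u>0$,
\begin{align}
F(u)\leq\Bigl(\frac{\sqrt q\,\rho_q\sigma_q}{u}\Bigr)^q,\qquad G(u)\leq\Bigl(\frac{2\sqrt q\,\rho_{2q}^2}{u}\Bigr)^q.\label{tails}
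\end{align}
\end{lemma}

\begin{proof}
Let $\delta\in\cK$, with admissible set $R$. By (\ref{CS}),
\[
\norm{\delta}_{\ell_1}\min_jw_j\leq|\delta|_R+|\delta|_{R^c}\leq4\omega\norm{\delta}\leq4\sqrt s\,\norm{\delta}\max_jw_j.
\]
Hence $|\delta'(\Psi-\Gamma)\delta|\leq16sm^2\norm{\delta}^2\max_{j,k}|\Psi_{j,k}-\Gamma_{j,k}|$, and so $\cB$ occurs if every entry of $\Psi-\Gamma$ is at most $\kappa^2/(32sm^2)$ in absolute value. This matrix is symmetric and its lower right $N\times N$ block vanishes, so only the $p^2+Np$ entries with $j\leq p$ matter. A union bound gives (\ref{union}).

For (\ref{tails}) we bound $L_q$-norms and apply Markov's inequality. We may assume that the moments in the bound under consideration are finite.

Order the pairs $(i,t)$ lexicographically. By A1, $\epsilon_i$ is independent of $(X,\epsilon_1,\dots,\epsilon_{i-1})$, so $\epsilon_{i,t}$ has mean zero given $X$ and all earlier errors. The summands of $W_j'\epsilon=\sum_{i,t}W_{(i,t),j}\epsilon_{i,t}$ are therefore martingale differences. Lemma \ref{rio} and the independence of $X$ and $\epsilon$ yield
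\[
\norm{W_j'\epsilon}_{L_q}^2\leq q\sigma_q^2\sum_{i,t}\norm{W_{(i,t),j}}_{L_q}^2\leq q\sigma_q^2\rho_q^2.
\]
The last step holds because $W_j$ either has the $NT$ entries $x_{i,t,j}/\sqrt{NT}$ or has $T$ non-zero entries equal to $1/\sqrt T$.

For $j,k\leq p$,
\[
\sqrt N(\Psi_{j,k}-\Gamma_{j,k})=\frac1{\sqrt N}\sum_{i=1}^N(V_i-EV_i),\qquad V_i=\frac1T\sum_{t=1}^Tx_{i,t,j}x_{i,t,k}.
\]
The $V_i$ are independent, and $\norm{V_i}_{L_q}\leq\rho_{2q}^2$ by the triangle and Cauchy--Schwarz inequalities. By Lemma \ref{rio}, the left side has $L_q$-norm at most $2\sqrt q\,\rho_{2q}^2$. Finally, for $j\leq p$ and $k=p+i$, the entry $\sqrt N(\Psi_{j,k}-\Gamma_{j,k})=T^{-1}\sum_tx_{i,t,j}$ has $L_q$-norm at most $\rho_q\leq\rho_{2q}^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Here $w_1=4a\sigma_rp^{1/r}$ and $w_{p+1}=4a\sigma_rN^{1/r}$, so (\ref{rates}) is (\ref{separate}). Moreover $\rho_r=1$ and $m^r=\frac pN\vee\frac Np$.

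If $r\geq4$, use (\ref{tails}) with $q=r$ for $F$ and with $q=r/2$ for $G$. The first two terms in (\ref{union}) are then at most $(\sqrt r/(2a))^r$ each, and the third is at most
\[
(p^2+Np)\Bigl(\frac{32\sqrt{2r}\,sm^2}{\kappa^2\sqrt N}\Bigr)^{r/2}.
\]
This proves (\ref{prob2}).

If $2\leq r<4$, then (\ref{prob2}) holds because its right side is negative. Indeed, $\cK$ contains a coordinate vector, so $\kappa^2\leq\max_j\Gamma_{j,j}\leq1$, while $D_r\geq1$ and $(p^2+Np)(\frac pN\vee\frac Np)\geq N^2\geq N^{r/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Here $w_1=2(\log p\,\log a)^{3/2}$ and $w_{p+1}=2(\log N\,\log a)^{3/2}$. So (\ref{rates}) is again (\ref{separate}), and $\kappa^2/(sm^2)=\tau$.

A variable $U$ with the tails in A2b satisfies, for $q\geq2$,
\[
E|U|^q\leq\frac K2\int_0^\infty qu^{q-1}e^{-Cu^2}\,du\leq\frac K2\Bigl(\frac q{2C}\Bigr)^{q/2}.
\]
Thus $\rho_q,\sigma_q\leq L\sqrt q$ for all $q\geq2$, where $L$ depends only on $C$ and $K$. Both bounds in (\ref{tails}) are then at most $(4L^2q^{3/2}/u)^q$. This equals $e^{-q}$ for $q=bu^{2/3}$, where $b=(4eL^2)^{-2/3}$. Hence, for all $u>0$,
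\[
F(u)\vee G(u)\leq e^2\exp(-bu^{2/3}),
\]
since the right side exceeds one whenever this choice of $q$ is below $2$. Inserting this bound into (\ref{union}) gives (\ref{prob3}) with $A=e^2$ and $B=32^{-2/3}b$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Bickel et~al.(2009)]{bickelrt09}
Bickel, P.~J., Y.~Ritov, and A.~B. Tsybakov (2009).
\newblock Simultaneous analysis of Lasso and Dantzig selector.
\newblock {\em The Annals of Statistics\/}~{\em 37}, 1705--1732.

\bibitem[Huang and Zhang(2012)]{huangz12}
Huang, J. and C.-H. Zhang (2012).
\newblock Estimation and selection via absolute penalized convex minimization and its multistage adaptive applications.
\newblock {\em Journal of Machine Learning Research\/}~{\em 13}, 1839--1864. arXiv:1112.6363.

\bibitem[Hunt et~al.(2019)]{hunt19}
Hunt, X.~J., P.~Reynaud-Bouret, V.~Rivoirard, L.~Sansonnet, and R.~Willett (2019).
\newblock A data-dependent weighted LASSO under Poisson noise.
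\newblock {\em IEEE Transactions on Information Theory\/}~{\em 65}, 1589--1613. arXiv:1509.08892.

\bibitem[Kock(2013)]{kock13}
Kock, A.~B. (2013).
\newblock Oracle inequalities for high-dimensional panel data models.
\newblock arXiv:1310.8207.

\bibitem[Kock and Tang(2015)]{kockt15}
Kock, A.~B. and H.~Tang (2015).
\newblock Uniform inference in high-dimensional dynamic panel data models.
\newblock arXiv:1501.00478.

\bibitem[Lesigne and Voln\'y(2001)]{lesignev01}
Lesigne, E. and D.~Voln\'y (2001).
\newblock Large deviations for martingales.
\newblock {\em Stochastic Processes and their Applications\/}~{\em 96}, 143--159.

\bibitem[Nguyen and Tran(2013)]{nguyent13}
Nguyen, N.~H. and T.~D. Tran (2013).
\newblock Robust Lasso with missing and grossly corrupted observations.
\newblock {\em IEEE Transactions on Information Theory\/}~{\em 59}, 2036--2058. arXiv:1112.0391.

\bibitem[Pinelis(1994)]{pinelis94}
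Pinelis, I. (1994).
\newblock Optimum bounds for the distributions of martingales in Banach spaces.
\newblock {\em The Annals of Probability\/}~{\em 22}, 1679--1706.

\bibitem[Rio(2009)]{rio09}
Rio, E. (2009).
\newblock Moment inequalities for sums of dependent random variables under projective conditions.
\newblock {\em Journal of Theoretical Probability\/}~{\em 22}, 146--163.

\bibitem[Tibshirani(1996)]{tibshirani96}
Tibshirani, R. (1996).
\newblock Regression shrinkage and selection via the lasso.
\newblock {\em Journal of the Royal Statistical Society, Series B\/}~{\em 58}, 267--288.

\bibitem[van~de Geer and B\"uhlmann(2009)]{vdgb09}
van~de Geer, S. and P.~B\"uhlmann (2009).
\newblock On the conditions used to prove oracle results for the Lasso.
\newblock {\em Electronic Journal of Statistics\/}~{\em 3}, 1360--1392.

\bibitem[Vershynin(2011)]{vershynin11}
Vershynin, R. (2011).
\newblock Introduction to the non-asymptotic analysis of random matrices.
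\newblock arXiv:1011.3027.

\bibitem[Wu and Wu(2016)]{wuw16}
Wu, W.-B. and Y.~N. Wu (2016).
\newblock Performance bounds for parameter estimates of high-dimensional linear models with correlated errors.
\newblock {\em Electronic Journal of Statistics\/}~{\em 10}, 352--379.

\end{thebibliography}

\end{document}
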